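\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}

\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}
\renewcommand{\subset}{\subseteq}
\newcommand{\A}{{\mathbb A}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\renewcommand{\L}{{\mathbb L}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\Est}{\mathcal E_{st}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}

\title{When is the dlt motivic zeta function well-defined?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Nicaise, Potemans and Veys showed by an example that Xu's dlt motivic zeta function can depend on the dlt modification used to compute it. We determine, in every dimension, exactly when this happens. The zeta function is independent of the choice if and only if, on every dlt model, the boundary components are Cartier wherever two of them meet. Otherwise it takes infinitely many values. We also prove that its topological specialization is well-defined in dimension at most three and in no higher dimension. Finally, we show that Xu's formula cannot be repaired with constant coefficients, and we repair it with polynomial ones.
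\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a smooth quasi-projective complex variety of dimension $n$, and let $f$ be a non-constant regular function on $X$, with zero scheme $Z(f)$. The motivic zeta function of Denef and Loeser \cite{DL2} is computed on a log resolution of $(X,Z(f))$, and most of the resulting candidate poles are not poles. Xu \cite{Xu} proposed to use instead a dlt modification $(Y,\Delta=\sum_{i\in S}E_i)$ of $(X,Z(f)_{red})$, and to weigh each stratum by its stringy motive. His dlt motivic zeta function is
\begin{equation}\label{eq:xu}
Z_Y=\L^{-n}\sum_{I\subset S}\Est(\mathring E_I,\mathring D_I)\prod_{i\in I}\theta_i,
\qquad \theta_i=\frac{\L-1}{\L^{N_is+\nu_i}-1};
\end{equation}
the notation is recalled in Section \ref{sec:prelim}.

It was claimed in \cite{Xu} that $Z_Y$ does not depend on $Y$. Nicaise, Potemans and Veys \cite{NPV} disproved this for $f=x^4+x^2y^2+y^6+z^3$. They announced that the claim holds for $n=2$ and that the set of poles can depend on $Y$, and they asked whether the construction can be modified to give an invariant of a similar type. Later, Biesbrouck, Budur, Nicaise and Veys \cite{BBNV} obtained an invariant by keeping only the birational classes of the strata.

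Our main result characterizes the functions for which Xu's claim holds. Dlt modifications are $\Q$-factorial by definition; when this requirement is dropped, we speak of a \emph{dlt model}. Consider the following condition on a dlt model.
\begin{enumerate}
\item[(C)] Each $E_i$ is Cartier at every point that lies on at least two components of $\Delta$.
\end{enumerate}

\begin{main}\label{A}
The following are equivalent.
\begin{enumerate}
\item[i.] The series $Z_Y$ is the same for all dlt modifications $Y$.
\item[ii.] The series $Z_Y$ takes finitely many values as $Y$ runs over the dlt modifications.
\item[iii.] Every dlt model satisfies (C).
\end{enumerate}
If the log canonical model of $(X,Z(f)_{red})$ is dlt, it suffices to check (C) on that model.
\end{main}

Condition (C) is automatic for $n\leq 2$, but it is very restrictive for $n\geq3$. For a weighted homogeneous isolated singularity that is not log canonical, $Z_Y$ is well-defined precisely when $\C^*$ acts freely on $Z(f)\setminus\{0\}$. For $f=x^2+y^3+z^7$, the poles of the various $Z_Y$ are dense in the interval $[-1,-41/42]$ (see Section \ref{ss:cor}).

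Replacing stringy motives by stringy Euler numbers gives the dlt topological zeta function
\[
Z_Y^{top}=\sum_{r=0}^nZ_Y^{(r)},\qquad Z_Y^{(r)}=\sum_{|I|=r}\chi_{st}(\mathring E_I,\mathring D_I)\prod_{i\in I}\frac1{N_is+\nu_i}.
\]
The differences found in \cite{NPV} vanish under this specialization, so those examples do not decide whether it is well-defined.

\begin{main}\label{B}
The function $Z_Y^{top}$ is independent of $Y$ for all $(X,f)$ of dimension $n$ if and only if $n\leq3$. For $1\leq r\leq n$, the function $Z_Y^{(r)}$ is independent of $Y$ for all $(X,f)$ of dimension $n$ if and only if $r\geq n-2$.
\end{main}

Our last result addresses the question raised in \cite{NPV}. Let $\mathcal M$ be the completed Grothendieck ring of complex varieties with all roots of $\L$ adjoined, and set $R=\mathcal M\otimes\Q$.

\begin{main}\label{Cthm}
There is a series $Z_f^\natural\in R[[\L^{-s}]]$, depending only on $(X,f)$, such that on every dlt modification
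\[
Z_f^\natural=\L^{-n}\sum_{I\subset S}Q_I(\L^s)\prod_{i\in I}\theta_i
\]
for polynomials $Q_I$ over $R$, and such that the following hold.
\begin{enumerate}
\item[a.] If $(Y,\Delta)$ is snc along $\mathring E_I$, then $Q_I=[\mathring E_I]$.
\item[b.] If $N_is_0+\nu_i=0$ for all $i\in I$, then $Q_I(\L^{s_0})=\Est(\mathring E_I,\mathring D_I)$.
\item[c.] Let $\pi$ be a log resolution of $(Y,\Delta)$ that is an isomorphism over the snc locus. Then $Z_f^\natural$ and the Denef--Loeser zeta function have the same polar part at every $s_0\in\Q$ that is not the candidate pole $-\nu_F/N_F$ of a $\pi$-exceptional divisor $F$.
\end{enumerate}
For every $n\geq3$ there is an $f$ for which no series admits such expressions on all dlt modifications with constant $Q_I$, even if only (a) is required.
\end{main}

Theorem \ref{A} is proved in Sections \ref{sec:moves} and \ref{sec:crit}. The negative parts of Theorems \ref{B} and \ref{Cthm} are proved in Section \ref{sec:ex}, and the positive parts in Section \ref{sec:DL}.

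\section{Preliminaries and notation}\label{sec:prelim}

\subsection{Dlt models}\label{ss:models}
We work over $\C$ and use the terminology of \cite{KM,Ko}. For a prime divisor $F$ over $X$, we set $N_F=\ord_Ff$, we write $\nu_F$ for its log discrepancy with respect to $X$, and we define $\theta_F$ as in \eqref{eq:xu}.

\begin{defn}
A \emph{dlt model} is a projective birational morphism $g\colon Y\to X$, with $Y$ normal, such that $(Y,\Delta)$ is dlt and $K_Y+\Delta$ is $g$-nef. Here $\Delta$ is the birational transform of $Z(f)_{red}$ plus the reduced exceptional divisor. A \emph{dlt modification} is a $\Q$-factorial dlt model.
\end{defn}

This agrees with \cite{NPV}, where all pairs are quasi-projective. For $I\subset S$ we set $E_I=\bigcap_{i\in I}E_i$ and $\mathring E_I=E_I\setminus\bigcup_{j\notin I}E_j$. For $I\neq\emptyset$, the connected components of $E_I$ are the \emph{strata}, and those of $\mathring E_I$ are the \emph{open strata}. We use the following standard facts.

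\begin{enumerate}
\item[i.] By the negativity lemma \cite[Lemma 3.39]{KM}, $g$ is an isomorphism over $X\setminus Z(f)$, and any two dlt models are crepant birational. Thus $\Delta$ is the support of $\dv f=\sum N_iE_i$, and the log discrepancy $a(F)\geq 0$ of a divisor $F$ with respect to $(Y,\Delta)$ does not depend on $Y$. We call $F$ an \emph{lc place} if $a(F)=0$.
\item[ii.] The strata are exactly the centers of the lc places. They are normal, $E_I$ has pure codimension $|I|$, and $(Y,\Delta)$ is snc at the generic point of each stratum \cite[Theorem 4.16]{Ko}. The lc places are the divisorial valuations that are monomial at one of these generic points.
\item[iii.] For small rational $\eta>0$, the pair $(Y,\Delta-\eta\dv f)$ is klt, and its log canonical divisor is $\Q$-linearly equivalent to $K_Y+\Delta$. We may therefore use the cone, contraction and base point free theorems \cite[Chapter 3]{KM}, and the existence of flips and termination of the klt MMP with scaling for birational morphisms \cite{BCHM}. In particular, all dlt models map crepantly to the log canonical model $X^{lc}$ (see also \cite{OX}), and every dlt model has a small $\Q$-factorialization, which is a dlt modification.
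\end{enumerate}

\subsection{Stringy motives}
Let $(V,D)$ be a klt pair and $A\subset V$ a constructible set. Take a log resolution $\rho\colon\tilde V\to V$, and write the crepant pullback of $D$ as $\tilde D=\sum(1-a_j)F_j$. Following \cite{Ba}, we set
\[
\Est(V,D;A)=\sum_J[\mathring F_J\cap\rho^{-1}(A)]\prod_{j\in J}\frac{\L-1}{\L^{a_j}-1}\in\mathcal M,
\]
and we omit $A$ if $A=V$. This is the motivic integral of $\L^{\ord\tilde D}$ over the arcs on $\tilde V$ with origin above $A$, for the measure of total volume $[\tilde V]$. It is additive in $A$. By the change of variables formula \cite{DL3}, it is invariant under proper crepant birational morphisms. The stringy Euler number $\chi_{st}$ is obtained by replacing classes by Euler characteristics and each fraction by $1/a_j$.

Every stratum $W$ of a dlt model carries a different \cite[Section 4.2]{Ko}. It is characterized by the property that, for sufficiently divisible $m$, the Poincar\'e residue of a local generator of $\omega_Y^{[m]}(m\Delta)$ generates $\omega_W^{[m]}(m\,\mathrm{Diff}_W)$. Its restriction $\mathring D_I$ to $\mathring E_I$ gives a klt pair. For an open stratum $V$ with its different, we abbreviate the stringy motives by $e(V)$ and $e(V;A)$. Formula \eqref{eq:xu} defines $Z_Y\in\mathcal M[[T]]$, where $T=\L^{-s}$, for every dlt model $Y$.

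The virtual Poincar\'e polynomial extends to a ring morphism from $\mathcal M$ to the field of Puiseux series in $t^{-1}$, with $\L\mapsto t^2$. We call an element of $\mathcal M$ \emph{positive} if its image has a positive leading coefficient. Positive elements are non-zero and are closed under sums and products. If $A\neq\emptyset$, then $\Est(V,D;A)$ is positive. The series $\theta_F$ has order $N_F$ in $T$, and its non-zero coefficients are positive.

\subsection{Cartier divisors along a stratum}

\begin{lem}\label{lem:cartier}
Let $V$ be an open stratum of a dlt model $Y$, and let $M$ be a $\Q$-Cartier Weil divisor on $Y$ whose support does not contain $V$. Let $\rho\colon\tilde V\to V$ be a resolution. Then $M$ is Cartier along $V$ if and only if $\rho^*(M|_V)$ has integer coefficients.
\end{lem}

\begin{proof}
The condition is clearly necessary. Assume that it holds. We may suppose that $\rho$ is a projective log resolution of the klt pair $(V,D)$, where $D$ is the different. Run an MMP over $V$ for the boundary $\rho_*^{-1}D+(1-\eta)\mathrm{Exc}(\rho)$, with $\eta>0$ small. The pullback of $M|_V$ is trivial on each contracted ray, so it stays Cartier by the contraction theorem. The outcome is small and crepant over $(V,D)$, so $M|_V$ is Cartier by the base point free theorem.

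Let $r$ be the Cartier index of $M$ at a point $y\in V$. Shrink $Y$ around $y$ so that $V$ is closed and $rM=\dv\lambda$. After multiplying $\lambda$ by a unit, we may assume that $\lambda|_V$ is an $r$-th power. The index one cover $Y^\sharp\to Y$ obtained by extracting an $r$-th root of $\lambda$ is \'etale over the smooth locus and has a single point above $y$. With the pullback of $\Delta$ it is dlt, and its strata map onto strata of $Y$ (see \cite[Proposition 5.20]{KM} and its proof).

Since $\lambda|_V$ is an $r$-th power, there are $r$ distinct strata that map onto $V$. They all contain the point above $y$. If $r>1$, their intersection contains a smaller stratum, whose image is a stratum strictly contained in $V$. No such stratum exists, so $r=1$.
\end{proof}

Since $Y$ is smooth at the generic point of $V$, every Weil divisor is linearly equivalent to one whose support does not contain $V$. This gives the following consequence.

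\begin{cor}\label{cor:cartier}
Let $h\colon Y'\to Y$ be a morphism of dlt models that maps an open stratum $V'$ properly and birationally onto an open stratum $V$. Let $M$ be a $\Q$-Cartier Weil divisor on $Y$ such that $h^*M$ has integer coefficients. Then $h^*M$ is Cartier along $V'$ if and only if $M$ is Cartier along $V$. \qed
\end{cor}

\section{Blow-ups and flops}\label{sec:moves}

The two examples in \cite{NPV} are a toric blow-up and a toric flop. In this section we determine the effect of both kinds of operations in general.

\subsection{Blowing up a stratum of codimension two}\label{ss:blowup}
Let $Y$ be a dlt modification and $W$ a component of $E_1\cap E_2$. Choose $m>0$ such that $mE_1$ and $mE_2$ are Cartier. Consider the ideal sheaf that equals $\mathcal O(-mE_1)+\mathcal O(-mE_2)$ near $W$ and is trivial away from $W$. We call its normalized blow-up $h\colon Y'\to Y$ the \emph{blow-up of $W$}, and we write $E_i'$ for the birational transform of $E_i$.

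\begin{prop}\label{prop:blowup}
The variety $Y'$ is a dlt modification, and $E_0=h^{-1}(W)$ is a prime divisor with $(N_0,\nu_0)=(N_1+N_2,\nu_1+\nu_2)$. The divisors $E_1'$ and $E_2'$ are disjoint above $W$, and $E_0\setminus(E_1'\cup E_2')$ maps onto $W$. Moreover,
\[
Z_Y-Z_{Y'}=\L^{-n}\,\theta_0\sum_{V}d(V)\prod_{\substack{j\neq1,2\\ V\subset E_j}}\theta_j,
\]
where $V$ runs over the open strata contained in $W$. The element $d(V)\in\mathcal M$ is zero if $E_1-E_2$ is Cartier along $V$, and positive otherwise.
\end{prop}

\begin{proof}
Over the snc locus $U$ of $(Y,\Delta)$, the morphism $h$ is the ordinary blow-up of $W\cap U$. Locally near $W$, the equations of $mE_1$ and $mE_2$ define a finite morphism $Y'\to Y\times\P^1$. Hence the fibers of $h$ have dimension at most one. As $E_0$ is the support of a Cartier divisor, each of its components dominates $W$, so $E_0$ is irreducible. It follows that $Y'$ is $\Q$-factorial and that $h$ is crepant. The snc open set $h^{-1}(U)$ meets the center of every lc place, so $Y'$ is a dlt modification. Locally, $E_1'$ and $E_2'$ are the preimages of $0,\infty\in\P^1$, and $E_0\to W\times\P^1$ is surjective for dimension reasons. This proves the geometric assertions.

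Let $V\subset W$ be an open stratum. We have $h^*E_j=E_j'$ for $j\neq1,2$, so $P=h^{-1}(V)$ is the union of three open strata: $V_1=P\cap E_1'$, $V_2=P\cap E_2'$, and their complement $V_0$. Let $t_1,t_2$ be equations for $E_1,E_2$ at the generic point of $V$, and set $\phi=t_1/t_2$. If a local generator of $\omega_Y^{[k]}(k\Delta)$, with $k$ even and sufficiently divisible, has residue $\omega$ on $V$, then its pullback has residue $\omega$ on $V_1$ and $V_2$, and residue $\omega\otimes(d\phi/\phi)^{\otimes k}$ on $P$. In particular, the proper birational morphisms $V_1\to V$ and $V_2\to V$ are crepant, so $e(V_1)=e(V_2)=e(V)$. The identity $\theta_1\theta_2=\theta_0(\theta_1+\theta_2+\L-1)$ now gives the stated formula, with
\[
d(V)=(\L-1)e(V)-e(V_0).
\]

Set $M=\dv\phi-E_1+E_2$ on $Y$. Let $\rho\colon\tilde V\to V$ be a log resolution of the different and of $M|_V$. Write $\tilde D=\sum(1-a_j)F_j$ for the crepant pullback of the different, and $\rho^*(M|_V)=\sum m_jF_j$. By the residue computation, $(h,\phi)$ induces a crepant birational map over $V$ from $P$ to
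\[
(\tilde V\times\P^1,\ \tilde D\times\P^1+\tilde V\times\{0,\infty\}).
\]
So we can compute $e(V_0)$ as a motivic integral on $\tilde V\times\P^1$.

Outside a set of measure zero, an arc $(\gamma,z)$ on $\tilde V\times\P^1$ lifts to $P$. On $Y'$ we have $\dv\phi=h^*M+E_1'-E_2'$, so the lift has its origin in $V_0$ if and only if $\ord z=\ord_\gamma M$. For each integer $c$, the arcs on $\P^1$ with $\ord z=c$ have measure $(\L-1)\L^{-|c|}$ and weight $\L^{|c|}$. Thus an arc $\gamma$ receives the factor $\L-1$ if $\ord_\gamma M\in\Z$, and the factor $0$ otherwise. We obtain
\[
d(V)=\sum_J[\mathring F_J](\L-1)^{|J|+1}\sum_{\substack{r\in\Z_{>0}^J\\ \sum r_jm_j\notin\Z}}\L^{-\sum r_ja_j}.
\]
This is zero if all $m_j$ are integers, and positive otherwise. We conclude by Lemma \ref{lem:cartier}.
\end{proof}

We can iterate the construction, each time blowing up a stratum of codimension two that dominates $W$. This produces a \emph{chain} of divisors $F_{(p,q)}$ running from $E_1=F_{(1,0)}$ to $E_2=F_{(0,1)}$. Here $p$ and $q$ are the multiplicities of $F_{(p,q)}$ in the pullbacks of $E_1$ and $E_2$. Above $W$, only consecutive members meet. Their labels form a basis of $\Z^2$, and blowing up their intersection inserts the sum of the labels. Every pair of coprime positive integers occurs in some chain.

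For an inner member $F$ of a chain, we write $F^*$ for the complement in $F$ of its two neighbours. Further blow-ups in the chain do not change $F^*$, so $F^*$ maps onto $W$.

\begin{cor}\label{cor:chain}
The blow-up that creates $F=F_{(p,q)}$ changes the zeta function by a multiple of $\theta_F$. The change is non-zero if and only if $qE_1-pE_2$ is not Cartier along $W$.
\end{cor}

\begin{proof}
Let $W'\subset F'\cap F''$ be the stratum that is blown up. Near $W'$, the pullback of $qE_1-pE_2$ is $\pm(F'-F'')$. By the proof of Proposition \ref{prop:blowup}, the open strata in $W'$ map properly and birationally onto those in $W$. Now apply Corollary \ref{cor:cartier} and Proposition \ref{prop:blowup}.
\end{proof}

\subsection{Flops}
Let $h\colon Y\to\bar Y$ be a small morphism of dlt models. It is an isomorphism over the smooth locus, so every open stratum $V$ of $Y$ corresponds to an open stratum $\bar V$ of $\bar Y$. The morphism $V\cap h^{-1}(\bar V)\to\bar V$ is proper, birational and crepant. Therefore
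\begin{equation}\label{eq:small}
e(V)-e(\bar V)=e\bigl(V;V\setminus h^{-1}(\bar V)\bigr).
\end{equation}
The set $V\setminus h^{-1}(\bar V)$ lies in the exceptional locus of $h$. It is empty if all boundary components $\bar E_i$ of $\bar Y$ are $\Q$-Cartier, because then $h^{-1}(\bar E_i)=E_i$.

By a \emph{flop} we mean a diagram $Y^+\to\bar Y\leftarrow Y^-$ of small extremal contractions from dlt modifications to a dlt model, which reverses the signs of the intersection numbers of divisors with contracted curves. We say that two dlt modifications \emph{have the same strata} if they share an snc open subset that meets all strata of both. The next proposition adapts arguments of Kawamata \cite{Ka} and of \cite[Theorem 3.1]{KK}.

\begin{prop}\label{prop:flops}
Let $Y_1$ and $Y_2$ be dlt modifications.
\begin{enumerate}
\item[a.] There are dlt modifications $Y_1'\to Y_1$ and $Y_2'\to Y_2$ with the same strata.
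\item[b.] Let $B$ be $X^{lc}$, or a dlt model dominated by $Y_1$ and $Y_2$. If $Y_1$ and $Y_2$ have the same strata, they are connected by flops over $B$ that do not affect the common open subset.
\end{enumerate}
\end{prop}

\begin{proof}
(a) Let $\tilde Y$ be a common projective log resolution that is an isomorphism over $X\setminus Z(f)$, and let $\tilde\Delta$ be the support of $\dv f$ on $\tilde Y$. Over $Y_i$, the divisor $K_{\tilde Y}+\tilde\Delta-\eta\dv f$ is equivalent to the effective exceptional divisor $\Gamma=\sum_{F\subset\tilde\Delta}a(F)F$. Its MMP over $Y_i$ does not affect $\tilde Y\setminus\Gamma$, and it contracts $\Gamma$ by the negativity lemma. The outcome $Y_i'$ is thus crepant over $Y_i$. The snc open set $\tilde Y\setminus\Gamma$ meets the center of every lc place and does not depend on $i$.

(b) The varieties $Y_1$ and $Y_2$ are isomorphic in codimension one. Let $H$ be the transform on $Y_1$ of a general very ample divisor on $Y_2$. It moves in a linear system without fixed components and without base points in the common open set $U$. Run an MMP over $B$ for the klt pair $(Y_1,\Delta-\eta\dv f+\eta'H)$, with $0<\eta'\ll\eta$. Since $K_{Y_1}+\Delta$ is a pullback from $B$, the contracted curves are $H$-negative. So all steps are small, crepant for $K_{Y_1}+\Delta$, and isomorphisms on $U$. Hence they are flops. On the final model $H$ is semiample over $B$ and defines a small morphism to $Y_2$. This is an isomorphism because $Y_2$ is $\Q$-factorial.
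\end{proof}

\section{The criterion}\label{sec:crit}

We now prove Theorem \ref{A}. It is clear that (i) implies (ii). In Section \ref{ss:suff} we show that (iii) implies (i). In Sections \ref{ss:tors} and \ref{ss:nontors} we assume that some dlt model $Y_0$ violates (C), and we construct, for every integer $\ell$, two dlt modifications whose zeta functions are distinct but congruent modulo $T^\ell$. This is incompatible with (ii).

\subsection{All dlt models satisfy (C)}\label{ss:suff}
Assume (iii). Then the boundary components of every dlt model are $\Q$-Cartier, since $N_iE_i=\dv f$ near $\mathring E_i$.

We first claim that, for an lc place $E$, the element $e(\mathring E)$ is the same on all dlt modifications on which $E$ is a divisor. By \eqref{eq:small}, it is preserved by flops. By Proposition \ref{prop:flops}, it remains to consider a morphism $h\colon Y'\to Y$ of dlt modifications. As $Y$ is $\Q$-factorial, the exceptional locus is a union of divisors. These are lc places, so they map onto strata of codimension at least two, and $h$ is an isomorphism over a neighbourhood of $\mathring E$. For any other component $E_j$ of $\Delta$, the set $h^{-1}(E_j)$ is a union of boundary components different from the transform $E'$ of $E$. Hence $\mathring E'=h^{-1}(\mathring E)$, which proves the claim.

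We finish with a truncation argument, modelled on the one used in \cite{BBNV} for birational classes. Fix a dlt modification $Y$ and an integer $\ell$. Blow up a component of some $E_i\cap E_j$ with $N_i+N_j$ minimal. This removes one stratum of codimension two, and the new ones have a strictly larger sum of multiplicities. After finitely many steps, $N_i+N_j\geq\ell$ whenever two components meet. By (C) and Proposition \ref{prop:blowup}, the zeta function has not changed. On the new model, the terms with $|I|\geq2$ vanish modulo $T^\ell$, and every lc place $E$ with $N_E<\ell$ is a boundary component. Since $\ell$ is arbitrary,
\[
Z_Y=\L^{-n}\Bigl([X\setminus Z(f)]+\sum_{E\text{ lc place}}e(\mathring E)\,\theta_E\Bigr).
\]
The right hand side does not depend on $Y$.

\subsection{The components of $Y_0$ are $\Q$-Cartier}\label{ss:tors}
Suppose that $Y_0$ violates (C), but that all its boundary components are $\Q$-Cartier. By Corollary \ref{cor:cartier}, a small $\Q$-factorialization $Y$ of $Y_0$ also violates (C). Say $E_1$ is not Cartier along the component $W$ of $E_1\cap E_2$.

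The pairs $(p,q)\in\Z^2$ for which $qE_1-pE_2$ is Cartier along $W$ form a proper subgroup. It cannot contain the labels of two consecutive members of a chain, so it misses infinitely many pairs of coprime positive integers. By Corollary \ref{cor:chain}, each such pair gives two distinct zeta functions that are congruent modulo $T^{pN_1+qN_2}$.

\subsection{Some component of $Y_0$ is not $\Q$-Cartier}\label{ss:nontors}
Here we construct a flop whose exceptional locus meets $F^*$, for a member $F$ of a chain with $N_F$ large.

\medskip
\emph{Step 1: a first flop.} Let $Y^+\to Y_0$ be a small $\Q$-factorialization, with boundary $\sum_{i\in S}E_i$. If all $E_i$ were nef over $Y_0$, the relation $\sum N_iE_i\sim0$ would make them numerically trivial over $Y_0$. Their images would then be $\Q$-Cartier, by the base point free theorem. So some component, say $E_2$, is not nef over $Y_0$. The cone theorem and the existence of flips for $(Y^+,\Delta-\eta\dv f+\eta'E_2)$ give a flop $Y^+\to\bar Y\leftarrow Y^-$ over $Y_0$, with a contracted curve $C\subset Y^+$ such that $E_2\cdot C<0$. Some other component, say $E_1$, satisfies $E_1\cdot C>0$.

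Let $W$ be a component of $E_1\cap E_2$ that meets $C$, and let $y\in\bar Y$ be the image of $C$. Perform on $Y^+$ and $Y^-$ the same sequence of blow-ups above $W$ and its transform, and call the results $Y_1^+$ and $Y_1^-$. We can arrange that the chain has an inner member $F=F_{(p,q)}$ such that
\begin{equation}\label{eq:sizes}
N_F\geq\ell,\qquad N_{F'}>N_F+\sum_{i\in S}N_i\quad\text{for both neighbours $F'$ of $F$}.
\end{equation}
Indeed, blowing up $F\cap F'$ replaces $F'$ by a neighbour of multiplicity $N_{F'}+N_F$.

The models $Y_1^+$ and $Y_1^-$ have the same strata. By Proposition \ref{prop:flops} they are connected by flops over $\bar Y$. On every model in this sequence, including the bases of the flops, $F$ meets no member of the chain other than its neighbours, and no point of $F$ lies on both neighbours. We define $F^*$ on each of these models as before. Let $\tilde Y$ be a smooth model dominating all of them, and let $\tilde F\subset\tilde Y$ be the transform of $F$.

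\medskip
\emph{Step 2: the preimages in $\tilde F$ of $F^*\subset Y_1^+$ and $F^*\subset Y_1^-$ are different.} The divisor $qE_1-pE_2$ is ample over $\bar Y$ on $Y^+$, and anti-ample over $\bar Y$ on $Y^-$. Let $G^+$ and $G^-$ be its pullbacks to $\tilde Y$ from these two models. Then $G^--G^+$ is exceptional and anti-nef over $\bar Y$, and it is negative on a curve that maps onto $C$. By \cite[Lemma 3.39]{KM}, it is effective and its support contains the whole fiber of $\tilde Y$ above $y$.

On $Y_1^\pm$, the pullback of $qE_1-pE_2$ is supported on the members of the chain other than $F$, so it is disjoint from $F^*$. Since $F^*\subset Y_1^+$ maps onto $W$, there is a point of $\tilde F$ above $y$ that maps into $F^*\subset Y_1^+$. It lies in the support of $G^--G^+$ but not in that of $G^+$. So it lies in the support of $G^-$, and it does not map into $F^*\subset Y_1^-$.

\medskip
\emph{Step 3: the flop that changes $F^*$.} By Step 2, the sequence contains a flop $Y'\to\bar Y'\leftarrow Y''$ such that, after possibly exchanging $Y'$ and $Y''$, some point $z\in F^*\subset Y'$ maps to a point $\bar z\in \bar Y'$ on a neighbour $F'$ of $F$. The fiber of $Y'$ above $\bar z$ is connected and meets $F'$, but it is not contained in $F'$. Hence $F'\cdot C'>0$ for the curves $C'$ in this fiber.

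On $Y^+$, some combination of $E_1$ and $E_2$ with positive coefficients is trivial on $C$, so it descends to a $\Q$-Cartier divisor on $\bar Y$. Its pullback to $Y'$ is a combination of the members of the chain with positive coefficients, and it is trivial on $C'$. The only members through $\bar z$ are $F$ and $F'$, so $F\cdot C'<0$. We conclude that the exceptional locus of $Y'\to\bar Y'$ lies in $F$, while that of $Y''\to\bar Y'$ lies in $F'$. By \eqref{eq:small},
\[
Z_{Y'}\equiv Z_{\bar Y'}\bmod T^{N_F},\qquad Z_{Y''}\equiv Z_{\bar Y'}\bmod T^{N_{F'}}.
\]

Again by \eqref{eq:small}, every open stratum contributes to $Z_{Y'}-Z_{\bar Y'}$ a series whose coefficients are zero or positive. The contribution of the open stratum containing $z$ is non-zero. Its order is at most $N_F+\sum_{i\in S}N_i$, because $F$ is the only member of the chain through $z$. By \eqref{eq:sizes}, it follows that $Z_{Y'}\not\equiv Z_{\bar Y'}$ modulo $T^{N_{F'}}$. Thus $Z_{Y'}$ and $Z_{Y''}$ are distinct, and they are congruent modulo $T^\ell$.

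\subsection{Checking the criterion}\label{ss:cor}
The last assertion of Theorem \ref{A} follows by applying the next proposition to $Y_0=X^{lc}$.

\begin{prop}
Let $h\colon Y\to Y_0$ be a morphism of dlt models. If $Y_0$ satisfies (C), then so does $Y$.
\end{prop}

\begin{proof}
Let $y\in\mathring E_J\subset Y$ with $|J|\geq2$. The centers on $Y_0$ of the $E_j$, $j\in J$, are strata through $h(y)$, so $h(y)$ lies on at least two boundary components. The components through $h(y)$ therefore have local equations $t_i$, $i\in I$. Near $y$ we have $\dv(t_i\circ h)=\sum_{j\in J}c_{ij}E_j$ for an integer matrix $c$.

For a non-zero $m\in\Z_{\geq0}^J$, let $v_m$ be the monomial valuation with weights $m$ at the generic point of the component of $E_J$ through $y$. Its value group is generated by the $m_j$. It is a multiple of an lc place whose center on $Y_0$ contains $h(y)$. So it is also monomial in the $t_i$, with weight vector $cm$. Hence the entries of $m$ and of $cm$ have the same greatest common divisor. It follows that $c$ is injective modulo every prime, so that it has a left inverse over $\Z$. Each $E_j$ is then, near $y$, the divisor of a Laurent monomial in the $t_i$.
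\end{proof}

\begin{cor}
Let $n\geq3$, and let $f\in\C[x_1,\ldots,x_n]$ be weighted homogeneous of degree $d>\sum w_i$ for positive integer weights $w_i$ with greatest common divisor $1$. Assume that $Z(f)$ is smooth away from the origin. Then $Z_Y$ is independent of $Y$ if and only if $\C^*$ acts freely on $Z(f)\setminus\{0\}$.
\end{cor}

\begin{proof}
The weighted blow-up $Y$ is the quotient of $(\A^n\setminus\{0\})\times\A^1$ by $\C^*$, acting with weight $-1$ on the last coordinate $t$. Its boundary is the image of the snc divisor $tf(x)=0$. The variety $Z(f)$ is irreducible and is not a coordinate hyperplane, so the action is free in codimension one and at the generic point of $\{t=f(x)=0\}$. Hence $(Y,\Delta)$ is dlt. If $E$ is the exceptional divisor, then $K_Y+\Delta\sim(\sum w_i-d)E$ is relatively ample, so $Y=X^{lc}$. At a point of $E$ with trivial stabilizer, $Y$ is smooth. A non-trivial stabilizer acts non-trivially on $t$, and then $E$ is not Cartier. So (C) holds on $Y$ precisely when the action on $Z(f)\setminus\{0\}$ is free.
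\end{proof}

\begin{cor}
Let $n=3$. Suppose that, on some dlt modification, $E_1$ is not Cartier along $E_1\cap E_2$ and $\nu_1/N_1\neq\nu_2/N_2$. Then the poles of the functions $Z_Y$ are dense in the interval between $-\nu_1/N_1$ and $-\nu_2/N_2$, even after passing to Poincar\'e polynomials.
\end{cor}

\begin{proof}
Strata of dimension zero are smooth points, so they do not contribute in Proposition \ref{prop:blowup}. A non-zero change in Corollary \ref{cor:chain} is therefore a positive constant times $\theta_F$, and $-(p\nu_1+q\nu_2)/(pN_1+qN_2)$ is a pole of one of the two zeta functions involved. By Section \ref{ss:tors}, this applies to at least one of any two consecutive inner members of a chain above a suitable component of $E_1\cap E_2$.
\end{proof}

For $f=x^2+y^3+z^7$ the weights are $(21,14,6)$, the action is not free, and the two ratios are $41/42$ and $1$.

\section{Counterexamples}\label{sec:ex}

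In both examples below, every boundary component satisfies $N_i=\nu_i$. Thus $K_Y+\Delta\sim\dv f\sim0$, and the nefness condition is automatic.

\subsection{Example 1: constant coefficients do not suffice}\label{ss:ex1}
Let $f=z^2-x^2y^2$, and consider the vectors
\[
v_1=(1,0,1),\qquad v_2=(0,1,1),\qquad v_3=(1,1,2).
\]
The corresponding toric divisors $E_1,E_2,E_3$ have $(N,\nu)=(2,2),(2,2),(4,4)$. Let $Y_A$ be obtained from $\A^3$ by the star subdivisions at $v_1,v_2$, and $Y_B$ by those at $v_3,v_1,v_2$, in these orders. On both varieties, $z/(xy)$ is a morphism to $\P^1$. The transform of $Z(f)$ consists of its fibers above $\pm1$, which are transverse to the orbits and contain no fixed points.

All cones are regular, except for the cone of $Y_B$ spanned by $(1,0,0)$, $(0,1,0)$ and $v_3$. So $Y_A$ is a log resolution, and $Y_B$ is snc away from one point $o\in\mathring E_3$, of type $\frac12(1,1,1)$. Blowing up $o$ gives a log resolution. The exceptional plane has $(N,\nu)=(2,3)$ and log discrepancy $1$ with respect to $(Y_B,\Delta)$, and it meets $E_3$ in a line. Hence $Y_A$ and $Y_B$ are dlt modifications.

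A series as in Theorem \ref{Cthm} that satisfies (a) on $Y_A$ must be the Denef--Loeser zeta function. The contribution of $o$ to that function is $\L^{-3}$ times
\[
\frac{\L-1}{\L^{2s+3}-1}\bigl(\L^2+(\L+1)\theta_3\bigr)=(\L^{2s+3}+1)\,\theta_3.
\]
On $Y_B$, property (a) prescribes all coefficients except that of $\theta_3$. This last coefficient must therefore be $[\mathring E_3]+\L^{2s+3}$, which is not constant. Taking products with $\A^{n-3}$, we obtain the final assertion of Theorem \ref{Cthm}.

\subsection{Example 2: the topological zeta function in dimension four}\label{ss:ex2}
On $\A^4$, set
\[
q=x^2+y^2+z^2,\qquad q'=w^2+x^2-y^2,\qquad f=q^2+w^2q',
\]
and let $\Sigma=\{w=q=0\}$. Let $Y_A$ be obtained by blowing up the origin and then the transform of $\Sigma$. Let $Y_B$ be obtained by blowing up $\Sigma$ and then the unique singular point of the result. On both, the boundary consists of the transform $E_0$ of $Z(f)$, a divisor $E_1$ above $\Sigma$, and a divisor $E_2$ above the origin. Their numerical data are $(1,1)$, $(2,2)$ and $(4,4)$.

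To describe these models, consider the smooth quadric $Q=\{wv=q\}\subset\P^4$ and the surfaces
\[
Q_0=Q\cap\{v^2+q'=0\},\qquad Q_1=Q\cap\{w=0\}.
\]
The surface $Q_1$ is a quadric cone, and its vertex $o$ does not lie on $Q_0$. The pencil $\lambda(q-wv)+v^2+q'$ has five distinct singular members, at $\lambda=0,\pm1,\pm2$. Its restriction to $w=0$ has four, at $\lambda=0,\pm1,\infty$. Hence $Q_0$ and $Q_0\cap Q_1$ are smooth.

Projection from $o$ identifies $P=\mathrm{Bl}_oQ$ with the blow-up of $\P^3$ along the conic $w=q=0$. So $Y_A$ is a line bundle over $P$. Its zero section is $E_2$, and $E_0,E_1$ are the preimages of the transforms of $Q_0,Q_1$. Thus $Y_A$ is snc. The exceptional plane $\Pi\subset P=E_2$ misses $E_0$ and meets $E_1$ in a smooth conic.

The blow-up of $\Sigma$ has two charts. The first is the affine cone over $Q$, where $f=w^2(v^2+q')$. The second has coordinates $x,y,z,v'$, with $w=qv'$ and $f=q^2(1+v'^2q')$. It follows that $Y_B$ is smooth, and that its fiber above the origin is the union of $E_2=Q$ and a curve $C\cong\P^1$ with $C\cap Q=\{o\}$. The boundary is snc away from $C$. Along $C$, the pair is locally isomorphic to $\A^3\times C$, with $E_1=\{q=0\}\times C$ and $E_2=\A^3\times\{o\}$. Blowing up $C$ gives a log resolution whose exceptional divisor has log discrepancy $1$. Hence $Y_A$ and $Y_B$ are dlt modifications.

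The two models agree over $\A^4\setminus\{0\}$, and the isomorphism $P\setminus\Pi\cong Q\setminus\{o\}$ respects the strata. So we only have to compare the contributions of $\Pi$ and $C$. All $\mathring D_I$ vanish, because the ambient varieties are smooth, and an $A_1$ surface singularity has local stringy Euler number $2$. The two contributions are therefore
\[
\frac1{4s+4}+\frac2{(2s+2)(4s+4)}\qquad\text{and}\qquad\frac2{2s+2}+\frac2{(2s+2)(4s+4)}.
\]
This gives
\[
Z^{top}_{Y_B}-Z^{top}_{Y_A}=Z^{(1)}_{Y_B}-Z^{(1)}_{Y_A}=\frac3{4(s+1)}.
\]
For $1\leq r\leq n-3$, take products with $\A^{n-4}$ and multiply $f$ by $r-1$ of the new coordinates. Then both $Z^{top}$ and $Z^{(r)}$ change by $\frac34(s+1)^{-r}$. This proves the negative part of Theorem \ref{B}.

\section{Comparison with the Denef--Loeser zeta function}\label{sec:DL}

\subsection{The contribution of an open stratum}\label{ss:phi}
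Let $Y$ be a dlt modification. The divisors $\sum N_iE_i=\dv f$ and $\Lambda=\sum\nu_iE_i=K_Y+\Delta-g^*K_X$ are pullbacks from $X^{lc}$. We obtain invariants by using them to perturb the pair $(Y,\Delta)$. This device goes back to Veys' stringy zeta function \cite{Ve}.

Let $\pi\colon\tilde Y\to Y$ be a log resolution that is an isomorphism over the snc locus \cite{Sz}. Denote the components of $\pi^{-1}(\Delta)$ by $F_j$, indexed so that $F_i$ is the transform of $E_i$ for $i\in S$. Set $a_j=a(F_j)$; then $a_j=0$ if and only if $j\in S$. For $\emptyset\neq I\subset S$, put $m_j=(\ord_{F_j}E_i)_{i\in I}$. In variables $x=(x_i)_{i\in I}$ and $\epsilon=(\epsilon_i)_{i\in I}$, define
\begin{align*}
\Phi_I(x)&=\sum_J[\mathring F_J\cap\pi^{-1}(\mathring E_I)]\prod_{j\in J}\frac{\L-1}{\L^{a_j}x^{m_j}-1},\\
\phi_I(\epsilon)&=\sum_J\chi(\mathring F_J\cap\pi^{-1}(\mathring E_I))\prod_{j\in J}\frac1{a_j+m_j\cdot\epsilon}.
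\end{align*}

\begin{lem}\label{lem:leading}
The functions $\Psi_I=\Phi_I\prod_{i\in I}\frac{x_i-1}{\L-1}$ and $\psi_I=\phi_I\prod_{i\in I}\epsilon_i$ only involve denominators with $a_j>0$. They satisfy
\[
\Psi_I(1,\ldots,1)=\Est(\mathring E_I,\mathring D_I),\qquad\psi_I(0)=\chi_{st}(\mathring E_I,\mathring D_I).
\]
\end{lem}

\begin{proof}
Only sets $J$ with $J\cap S\subset I$ contribute, which gives the first assertion. After evaluation, only the terms with $J\cap S=I$ remain. The intersection $F_I$ is a resolution of $E_I$. By adjunction, the crepant pullback of the different to $F_I$ is $\sum_{j\notin I}(1-a_j)F_j|_{F_I}$. So the remaining terms compute the stringy invariants of $(\mathring E_I,\mathring D_I)$.
\end{proof}

\subsection{Proof of Theorem \ref{B}}

\begin{lem}\label{lem:const}
If $|I|\geq n-1$, then $\psi_I$ is constant.
\end{lem}

\begin{proof}
The snc points of $\mathring E_I$ contribute a constant. It remains to treat finitely many points $y$ on a curve $\mathring E_I$. Near $y$, take successively the index one covers for the $E_i$, $i\in I$. As in the proof of Lemma \ref{lem:cartier}, we obtain a dlt germ $Y^\sharp$, \'etale over the smooth locus of $Y$, with no stratum of dimension zero. The pullbacks $E_i^\sharp$ are Cartier.

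Since $Y^\sharp$ is Cohen--Macaulay, the generically reduced curve $\bigcap_{i\in I} E_i^\sharp$ is reduced. It is a single stratum, so it is smooth. Hence $Y^\sharp$ is smooth and $\sum E_i^\sharp$ is snc. A smooth analytic germ stays simply connected after removing a subset of codimension two, so the cover is Galois. Its group $\Gamma$ preserves each of the $n-1$ divisors $E_i^\sharp$. It therefore acts diagonally in suitable coordinates that include equations for these divisors.

Thus the germ of $Y$ at $y$ is toric, given by a simplicial cone of multiplicity $|\Gamma|$, and $\Delta$ consists of all invariant divisors but one. By the toric formula (see \cite[Section 5]{DL1} or \cite{Ba}), the point $y$ contributes $|\Gamma|/\prod\epsilon_i$ to $\phi_I$.
\end{proof}

Set $\epsilon_i=N_is+\nu_i$, and consider the rational function
\[
z(\tau,s)=\sum_{I\neq\emptyset}\phi_I(\tau\epsilon)=\sum_{I\neq\emptyset}\tau^{-|I|}\,\psi_I(\tau\epsilon)\prod_{i\in I}\frac1{N_is+\nu_i}.
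\]
For small positive rational $\tau$ and $s$, this is the stringy Euler number, with support in $\Delta$, of the klt pair $(Y,\Delta-\tau(\Lambda+s\dv f))$. That pair is a crepant pullback from $X^{lc}$, so $z(\tau,s)$ does not depend on $Y$.

Expand $z(\tau,s)$ as a Laurent series in $\tau$, and let $r\geq\max\{1,n-2\}$. The sets $I$ with $|I|<r$ do not contribute to the coefficient of $\tau^{-r}$, because $\psi_I$ is regular at the origin. Those with $|I|>r$ do not contribute either, by Lemma \ref{lem:const}. By Lemma \ref{lem:leading}, this coefficient is $Z_Y^{(r)}$, which is therefore independent of $Y$. Since $Z_Y^{(0)}=\chi(X\setminus Z(f))$, Theorem \ref{B} now follows from Section \ref{ss:ex2}. \qed

\subsection{Proof of Theorem \ref{Cthm}}
Write $\sigma=\L^s$, introduce a new variable $u$, and substitute $x_i=u^{\nu_i}\sigma^{N_i}$ in $\Phi_I$. The denominator attached to $F_j$ becomes $\L^{a_j}u^{\nu_j-a_j}\sigma^{N_j}-1$. Hence
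\[
\mathcal Z=\L^{-n}\sum_{I\neq\emptyset}\Phi_I
\]
is $\L^{-n}$ times the motivic integral of $(\L/u)^{\ord\Lambda}\sigma^{-\ord f}$ over the arcs on $X$ with origin in $Z(f)$. Here $\ord\Lambda$ is computed on $X^{lc}$, so $\mathcal Z$ depends only on $(X,f)$. For $u=\L$ we recover the Denef--Loeser zeta function, without its constant term $\L^{-n}[X\setminus Z(f)]$.

Let $A$ be obtained from $R[u^{\Q}]$ by inverting $\L^au^b-1$ for all $(a,b)\in\Q^2\setminus\{0\}$. Let $A'$ be the subring in which only those with $a+b\neq0$ are inverted. We say that $\L^au^b\sigma^N-1$, with $N>0$, has \emph{type} $(a/N,b/N)$. The ideal generated by two such binomials contains $\L^{aN'-a'N}u^{bN'-b'N}-1$. So binomials of different types are comaximal in $A[\sigma]$, and they are comaximal in $A'[\sigma]$ if $(a+b)/N\neq(a'+b')/N'$. Consequently, a fraction of negative degree in $\sigma$ with such denominators is uniquely a sum of fractions of negative degree, each with denominators of a single type.

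The substitution $u=\L\exp(\delta)$ defines a ring morphism $A\to R((\delta))$. Taking the coefficient of $\delta^0$ gives an $R$-linear map $\mathrm{fp}\colon A\to R$. On $A'$ it is the substitution $u=\L$.

For a fraction $\Phi$ as above, we define $\Phi^\natural$ as follows. For each $\alpha\in\Q$, write the component of type $(0,\alpha)$ as a fraction in $\xi=u^\alpha\sigma$, with numerator in $A[\xi]$ and a product of factors $\xi^N-1$ as denominator. Apply $\mathrm{fp}$ to the coefficients of the numerator, substitute $\xi=\L^{s+\alpha}$, and sum over $\alpha$. This operation is well-defined and additive, because the denominators have integer coefficients. We set
\[
Z_f^\natural=\L^{-n}[X\setminus Z(f)]+\mathcal Z^\natural.
\]
This series depends only on $(X,f)$. By Lemma \ref{lem:leading}, the denominator of the component of type $(0,\alpha)$ of $\Phi_I$ can be taken to be the product of the $\xi^{N_i}-1$ with $i\in I$ and $\nu_i/N_i=\alpha$. Hence $\Phi_I^\natural=Q_I(\L^s)\prod_{i\in I}\theta_i$ for a polynomial $Q_I$ over $R$. We put $Q_\emptyset=[X\setminus Z(f)]$.

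(a) In this case $\Phi_I=[\mathring E_I]\prod_{i\in I}(\L-1)/(x_i-1)$. Only types $(0,\alpha)$ occur, and the decomposition is defined over $A'$. So $\Phi_I^\natural$ is obtained by substituting $u=\L$.

(b) With $\alpha=-s_0$ we have $x_i=\xi^{N_i}$ for all $i\in I$. Then $\Phi_I$ and its decomposition are defined over $R[\xi]$, and $\Phi_I$ is the sum of $Q_I(\L^{s_0}\xi)\prod_{i\in I}(\L-1)/(\xi^{N_i}-1)$ and a fraction with denominators $\L^{a_j}\xi^{N_j}-1$, $a_j>0$. Multiply by $\prod_{i\in I}(\xi^{N_i}-1)/(\L-1)$, set $\xi=1$, and apply Lemma \ref{lem:leading}.

(c) The polar part at $s_0$ is the term of the partial fraction decomposition in $\L^s$ whose denominators $\L^{Ns+\nu}-1$ satisfy $-\nu/N=s_0$. By hypothesis, the denominators of $\mathcal Z$ with $-\nu_j/N_j=s_0$ are exactly those of type $(0,-s_0)$. So the splitting of $\mathcal Z$ into its component of this type and the rest is defined over $A'$. For $u=\L$ it becomes the splitting of the Denef--Loeser zeta function into its polar part at $s_0$ and the rest.

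The final assertion was proved in Section \ref{ss:ex1}. \qed

\section{Further comments}

The exception in Theorem \ref{Cthm}(c) cannot be avoided by any other construction. For $f=(x^2+y^2+z^2)^3w^2$, the identity of $\A^4$ is a dlt modification, so Xu's denominators allow at most a simple pole at $-1/2$. The Denef--Loeser zeta function is the product of those of the two factors, and it has a double pole there.

One dlt model is enough to show that condition (iii) of Theorem \ref{A} fails. On the other hand, Section \ref{ss:ex1} shows that (iii) can fail even when some dlt modification is a log resolution. When the log canonical model is not dlt, we do not know whether (iii) can be verified on an explicit finite list of models.

\begin{thebibliography}{BBNV}

\bibitem[Ba]{Ba} V.~Batyrev, \emph{Non-Archimedean integrals and stringy Euler numbers of log-terminal pairs}, J. Eur. Math. Soc. \textbf{1} (1999), 5--33.

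\bibitem[BBNV]{BBNV} T.~Biesbrouck, N.~Budur, J.~Nicaise and W.~Veys, \emph{Birational zeta functions}, arXiv:2509.03352.

\bibitem[BCHM]{BCHM} C.~Birkar, P.~Cascini, C.~Hacon and J.~McKernan, \emph{Existence of minimal models for varieties of log general type}, J. Amer. Math. Soc. \textbf{23} (2010), 405--468.

\bibitem[DL1]{DL1} J.~Denef and F.~Loeser, \emph{Caract\'eristiques d'Euler--Poincar\'e, fonctions z\^eta locales et modifications analytiques}, J. Amer. Math. Soc. \textbf{5} (1992), 705--720.

\bibitem[DL2]{DL2} J.~Denef and F.~Loeser, \emph{Motivic Igusa zeta functions}, J. Algebraic Geom. \textbf{7} (1998), 505--537.

\bibitem[DL3]{DL3} J.~Denef and F.~Loeser, \emph{Germs of arcs on singular algebraic varieties and motivic integration}, Invent. Math. \textbf{135} (1999), 201--232.

\bibitem[Ka]{Ka} Y.~Kawamata, \emph{Flops connect minimal models}, Publ. Res. Inst. Math. Sci. \textbf{44} (2008), 419--423.

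\bibitem[Ko]{Ko} J.~Koll\'ar, \emph{Singularities of the minimal model program}, Cambridge Tracts in Mathematics 200, Cambridge University Press, 2013.

\bibitem[KK]{KK} J.~Koll\'ar and S.~Kov\'acs, \emph{Log canonical singularities are Du Bois}, J. Amer. Math. Soc. \textbf{23} (2010), 791--813.

\bibitem[KM]{KM} J.~Koll\'ar and S.~Mori, \emph{Birational geometry of algebraic varieties}, Cambridge Tracts in Mathematics 134, Cambridge University Press, 1998.

\bibitem[NPV]{NPV} J.~Nicaise, N.~Potemans and W.~Veys, \emph{The dlt motivic zeta function is not well-defined}, arXiv:2112.00609.

\bibitem[OX]{OX} Y.~Odaka and C.~Xu, \emph{Log-canonical models of singular pairs and its applications}, Math. Res. Lett. \textbf{19} (2012), 325--334.

\bibitem[Sz]{Sz} E.~Szab\'o, \emph{Divisorial log terminal singularities}, J. Math. Sci. Univ. Tokyo \textbf{1} (1994), 631--639.

\bibitem[Ve]{Ve} W.~Veys, \emph{Stringy zeta functions for $\Q$-Gorenstein varieties}, Duke Math. J. \textbf{120} (2003), 469--514.

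\bibitem[Xu]{Xu} C.~Xu, \emph{Motivic zeta function via dlt modification}, Michigan Math. J. \textbf{65} (2016), 89--103.

\end{thebibliography}

\end{document}
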